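# Exact Wasserstein asymptotics for empirical measures of semilinear SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_t$ be the empirical measure of the solution of $dX=(b(X)-AX)\,dt+\sqrt2\,dB$ on a Hilbert space, and let $\mu$ be the invariant law. For gradient drifts and eigenvalues $\lambda_i\asymp i^p$, F.-Y. Wang bounded $\mathbb E W_2(\mu_t,\mu)^2$ above and below by different powers of $\log t$. We find the exact asymptotics of $W_q(\mu_t,\mu)$, including the constant, for every $q\ge1$ and every $A$ with trace-class inverse. The drift need not be a gradient or Lipschitz. The asymptotics hold in all moments and, under sufficient mixing, almost surely. They depend on neither $b$ nor $q$. We also obtain the exact asymptotics for independent samples from any infinite-dimensional Gaussian measure on a Hilbert space.

## 1. Introduction

Let $H$ be an infinite-dimensional separable Hilbert space with orthonormal basis $(e_i)$, and write $x_i=\langle x,e_i\rangle$. Let
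$$Ae_i=\lambda_ie_i,\qquad 0<\lambda_1\le\lambda_2\le\cdots,\qquad \sum_i\lambda_i^{-1}<\infty,$$
and let $\gamma=N(0,A^{-1})$. For a Borel map $b:H\to H$ and a cylindrical Brownian motion $B$, consider
$$dX_t=(b(X_t)-AX_t)\,dt+\sqrt2\,dB_t,\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds. \tag{1}$$
We write $W_q$ for the $q$-Wasserstein distance on $H$ and $\|\sigma\|=|\sigma|(H)$ for the total variation norm.

### 1.1 Previous results

Wang [17] treats $b=\nabla V$ with $\nabla V$ Lipschitz. If $|V(x)|\le c(1+|x|)$ and $\lambda_i\asymp i^p$ with $p>1$, his arguments give
$$c_1(\log t)^{1-p}\le \mathbb E\,W_2(\mu_t,\mu)^2\le c_2(\log t)^{1/p-1}. \tag{2}$$
For $\lambda_i\ge ce^{i^p}$ his upper bound is $(\log t)^{-1}$, up to a power of $\log\log t$. To my knowledge these remain the best bounds for (1). Later work treats general ergodic Markov processes [18] and, for SPDEs, the weaker sliced Wasserstein distance [19].

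For independent samples in infinite dimensions, sharp orders are known in several settings: Gaussian measures with a regular small-ball function (Boissard and Le Gouic [2]), classes defined by coordinate decay (Lei [12]), and laws of Itô processes (He and Yuan [9]). These results do not identify a constant. For Wiener measure, Coste [4] gives bounds differing by a factor of 4, with the limiting constant left conjectural. Exact constants are known for the different problem of optimal quantization (Luschgy and Pagès [13]).

### 1.2 New results

**Assumption (A).** $X$ is a stationary Markov process with continuous paths, marginal law $\mu$ and transition function $(P_t)$, and it is a mild solution of (1). Moreover $\mu(|b|^r)<\infty$ for all $r<\infty$, and for some $a>0$,
$$\beta(t):=\int\|P_t(x,\cdot)-\mu\|\,\mu(dx)\le Ct^{-a}.$$

The hypotheses of the main theorem of [17] imply (A) for every $a$. Section 7 checks this and gives non-gradient and non-Lipschitz examples.

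For $\varepsilon>0$ define $\rho_i=\rho_i(\varepsilon)\in(0,1)$ by $\rho_i^{-1}-\rho_i=\varepsilon\lambda_i$, and put
$$D(\varepsilon)=2\sum_i\frac{1-\rho_i}{\lambda_i},\qquad I(\varepsilon)=-\frac12\sum_i\log(1-\rho_i^2).$$
For large $t$, let $\varepsilon_t$ be the smallest positive solution of
$$I(\varepsilon)=\log(t/\varepsilon). \tag{3}$$

**Theorem 1.** *Assume (A) and let $1\le q<\infty$. Then*
$$\frac{W_q(\mu_t,\mu)^2}{D(\varepsilon_t)}\longrightarrow1\qquad(t\to\infty)$$
*in $L^r$ for every $r<\infty$. If $a>2$, the convergence also holds almost surely. If $b$ is Lipschitz, both statements also hold for the solution started at any $x\in H$.*

**Corollary 2.** *The rate in Theorem 1 has the following explicit forms.*

(a) *If $\lambda_i\sim\kappa i^p$ with $p>1$, then*
$$D(\varepsilon_t)\sim\frac{2}{\kappa(p-1)}\Big[\tfrac12\,\mathrm{Beta}\big(1-\tfrac1{2p},\tfrac1p\big)\Big]^p(\log t)^{1-p}.$$

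(b) *If $\lambda_i=e^{ci}$ with $c>0$, then $D(\varepsilon_t)\sim 2e^{-5c/2}\sqrt{c^{-1}\log t}\;e^{-2\sqrt{c\log t}}$.*

(c) *If $\log\lambda_i\sim i^p$ with $p>0$, then $\log D(\varepsilon_t)\sim-\big(\tfrac{2(p+1)}p\log t\big)^{p/(p+1)}$.*

For example, let $A=-\partial_x^2$ on $L^2(0,1)$ with Dirichlet conditions. The upper bound in (2) is then $(\log t)^{-1/2}$, whereas
$$(\log t)\,W_q(\mu_t,\mu)^2\longrightarrow\frac8\pi\Big(\frac{\Gamma(3/4)}{\Gamma(1/4)}\Big)^2=0.2909\ldots \tag{4}$$

**Theorem 3.** *Let $\mu=\gamma$, or let $\mu$ be as in (A). Let $\hat\mu_N$ be the empirical measure of $N$ independent samples from $\mu$, and define $\hat\varepsilon_N$ by $I(\hat\varepsilon_N)=\log N$. For every $1\le q<\infty$, we have $W_q(\hat\mu_N,\mu)^2/D(\hat\varepsilon_N)\to1$ almost surely and in every $L^r$, $r<\infty$.*

For Wiener measure on $L^2(0,1)$ this gives the limit (4) with $N$ in place of $t$. That limit is strictly larger than the optimal quantization constant $2/\pi^2$ of [13]. We make no claim about the uniform norm.

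**Remark.** The arXiv version of [17] states the lower bound in (2) with exponent $1-(p\wedge3)$. Corollary 2 shows that this cannot hold for $p>3$. That case rests on a small-ball bound $e^{-c/r}$ in part (a) of the proof of its Example 3.1, whereas the true exponent is of order $r^{-2/(p-1)}$. Part (b) of that proof gives the lower bound as written in (2).

### 1.3 Method

The quantities $D$ and $I$ are the cost and the mutual information of the entropic optimal coupling of $\gamma$ with itself; see [1, 3, 11] for such Gaussian couplings. Their relevance is suggested by output-constrained source coding [14] and the soft covering lemma [8].

We prove a martingale form of soft covering and apply it at all time scales above $\varepsilon_t$. It shows that the path behaves like $t/\varepsilon_t$ independent points, which explains (3). A kernel version of the usual multiscale transport bound (as in [2]) then gives the upper bound. The lower bound uses Vitale's inequality [15] to treat a piece of path of duration $\varepsilon_t$ as a single point.

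Constants $C$ may depend on $A$, the law of $X$, $q$ and their subscripts. For a kernel $Q$, the symbol $\nu\otimes Q$ denotes the measure $\nu(dx)Q(x,dy)$, and $\nu Q$ is its second marginal.

## 2. Preliminaries

### 2.1 The spectral functions

Each $\rho_i$ decreases in $\varepsilon$ and tends to 1 as $\varepsilon\downarrow0$. Moreover
$$\rho_i\le\frac1{\varepsilon\lambda_i},\qquad \frac{1-\rho_i}{\lambda_i}=\frac{\varepsilon\rho_i}{1+\rho_i}\le\frac\varepsilon2. \tag{5}$$
So $D$ and $I$ are finite, $D$ is increasing, and $D(0+)=0$. Put
$$n(\varepsilon)=\sum_i\rho_i^2,\qquad m(\varepsilon)=\frac{D(\varepsilon)}{\varepsilon}=\sum_i\frac{2\rho_i}{1+\rho_i}\ \ge\ \sum_i\rho_i.$$
Both functions are decreasing and tend to $\infty$ as $\varepsilon\downarrow0$. In particular
$$\varepsilon=o(D(\varepsilon)),\qquad D(R\varepsilon)\le R\,D(\varepsilon)\quad(R\ge1). \tag{6}$$
Differentiation gives $\varepsilon\rho_i'=-\rho_i(1-\rho_i^2)/(1+\rho_i^2)$, and hence
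$$-\varepsilon I'(\varepsilon)=\tfrac12D'(\varepsilon)=\sum_i\frac{\rho_i^2}{1+\rho_i^2}. \tag{7}$$
Consequently
$$I(\varepsilon)-I(R\varepsilon)\ge\tfrac12\,n(R\varepsilon)\log R\qquad(R\ge1). \tag{8}$$

Thus $I(\varepsilon)/\log(1/\varepsilon)\to\infty$ as $\varepsilon\downarrow 0$, and $\varepsilon e^{I(\varepsilon)}$ is strictly decreasing near 0. So $\varepsilon_t$ is well defined for large $t$, and $\varepsilon_t\downarrow0$. Once $n(\varepsilon_t)\ge4$, inequality (8) also gives $\varepsilon_t/\varepsilon_{t+1}\le(t+1)/t$. Therefore
$$I(\varepsilon_t)\sim\log t,\qquad D(\varepsilon_t)\ge\varepsilon_t=t^{-o(1)},\qquad D(\varepsilon_{t+1})\sim D(\varepsilon_t). \tag{9}$$

### 2.2 Mehler kernels

The *Mehler kernel with correlations* $\alpha_i\in(0,1)$ sends $x\in H$ to $\bigotimes_iN\big(\alpha_ix_i,(1-\alpha_i^2)/\lambda_i\big)$. It is reversible for $\gamma$. Composing two Mehler kernels multiplies their correlations.

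Let $K_\varepsilon$ have correlations $\rho_i(\varepsilon)$. The Ornstein–Uhlenbeck kernel $P_h^0$, which is $P_h$ for $b=0$, has correlations $e^{-h\lambda_i}\le\rho_i(h)$.

By the Feldman–Hájek theorem, $K_\varepsilon(x,\cdot)$ and $P^0_h(x,\cdot)$ are equivalent to $\gamma$ for every $x$. Multiplying the one-dimensional densities shows that $k_\varepsilon(x,\cdot)=dK_\varepsilon(x,\cdot)/d\gamma$ satisfies
$$\log k_\varepsilon(x,y)-I(\varepsilon)=\frac1{2\varepsilon}\sum_i\big(2x_iy_i-\rho_i(x_i^2+y_i^2)\big)=\frac{\psi(x)+\psi(y)-|x-y|^2}{2\varepsilon}, \tag{10}$$
where $\psi(x)=\sum_i(1-\rho_i)x_i^2$.

### 2.3 Comparison with the linear equation

**Lemma 4.** *Assume (A).*

(a) *$\mu$ is the law of $Z+v$, where $Z\sim\gamma$ and $|A^{1/2}v|$ has all moments. The vectors $Z$ and $v$ may be dependent. In particular, $\mu$ has all moments.*

(b) *For $g\in H$ and $h\le1$, we have $\mathbb E\sup_{s\le h}\langle X_s-X_0,g\rangle\le C\sqrt h\,|g|$.*

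(c) *For Borel $S\subset H^2$, $h,L>0$ and $r\ge1$,*
$$(\mu\otimes P_h)(S)\le C_r(h/L)^r+\big(e^L(\mu\otimes P_h^0)(S)\big)^{1/2}.$$
*Consequently $\mu=f\gamma$ for some $f\in L^1(\gamma)$.*

(d) *For $r\ge1$, we have $\big(\int|x-y|^r\,d(\mu\otimes K_\varepsilon)\big)^{1/r}\le\sqrt{D(\varepsilon)}+C_r\sqrt\varepsilon$.*

*Proof.* Write $X_s=e^{-sA}X_0+Z_s+v_s$, where
$$Z_s=\sqrt2\int_0^se^{-(s-u)A}dB_u,\qquad v_s=\int_0^se^{-(s-u)A}b(X_u)\,du.$$

(a) The operator norm of $A^{1/2}e^{-uA}$ is integrable over $u\in(0,\infty)$. By stationarity, $|A^{1/2}v_s|$ is therefore bounded in every $L^r$, uniformly in $s$. Since $A^{-1/2}$ is compact, the family $(v_s)$ is tight. As $s\to\infty$, $Z_s$ converges in law to $\gamma$ and $e^{-sA}X_0\to0$. Take for $(Z,v)$ a subsequential limit in law of $(Z_s,v_s)$. The moment bounds pass to the limit by lower semicontinuity.

(b) By (a), the process $(e^{-sA}-1)X_0$ has the law of $(e^{-sA}-1)(Z+v)$. For $s\le h$,
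$$|(e^{-sA}-1)v|\le\sqrt h\,|A^{1/2}v|,\qquad |v_s|\le\int_0^h|b(X_u)|\,du.$$
The centered Gaussian processes $\langle(e^{-sA}-1)Z,g\rangle$ and $\langle Z_s,g\rangle$ vanish at $s=0$. The variances of their increments between $s$ and $s'$ add up to
$$\sum_i\frac{2(1-e^{-\lambda_i|s-s'|})}{\lambda_i}g_i^2\le2|s-s'||g|^2.$$
Sudakov–Fernique comparison with Brownian motion bounds the expected supremum of each by $2\sqrt h|g|$.

(c) Let $u_s=b(X_s)/\sqrt2$ until $\frac12\int_0^s|b(X)|^2$ reaches $L$, and let $u_s=0$ afterwards. Put
$$d\tilde{\mathbb P}=\exp\Big(-\int_0^h\langle u,dB\rangle-\frac12\int_0^h|u|^2ds\Big)d\mathbb P.$$
Then $\tilde B=B+\int_0^\cdot u\,ds$ is a cylindrical Brownian motion on $[0,h]$ under $\tilde{\mathbb P}$, and $\tilde{\mathbb E}(d\mathbb P/d\tilde{\mathbb P})^2\le e^L$.

Let $\tilde X_h=e^{-hA}X_0+\sqrt2\int_0^he^{-(h-s)A}d\tilde B_s$. Under $\tilde{\mathbb P}$ the pair $(X_0,\tilde X_h)$ has law $\mu\otimes P_h^0$. By Markov's and Jensen's inequalities, $\mathbb P(\tilde X_h\ne X_h)\le(h/L)^r\mu(|b|^{2r})$. The stated inequality now follows from Cauchy–Schwarz.

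If $\gamma(S')=0$, apply it to $S=H\times S'$ and let $L\to\infty$. This gives $\mu(S')=0$.

(d) By (a), $x-y$ has the law of $G+((1-\rho_i)v_i)_i$, where $G$ is centered Gaussian with independent coordinates of variances $2(1-\rho_i)/\lambda_i$. These variances sum to $D(\varepsilon)$ and are at most $\varepsilon$. Gaussian concentration gives $(\mathbb E|G|^r)^{1/r}\le\sqrt{D(\varepsilon)}+C_r\sqrt\varepsilon$. By (5), the second vector has norm at most $\sqrt\varepsilon\,|A^{1/2}v|$. ∎

## 3. Total variation after smoothing

For $S\subset H^2$ let $S_x=\{y:(x,y)\in S\}$. For a Markov kernel $Q$ on $H$ and $\Lambda\ge1$, define
$$\tau(Q,\Lambda)=\inf_\nu\ \sup\big\{(\mu\otimes Q)(S):\ S\text{ Borel},\ \nu(S_x)\le1/\Lambda\text{ for all }x\big\},$$
where $\nu$ ranges over probability measures on $H$. We call the sets $S$ in the supremum *admissible* for $\nu$.

**Lemma 5.** *For all $t,T>0$,*
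$$\mathbb E\|\mu_tQ-\mu_tP_TQ\|\le2\tau(Q,\Lambda)+4\sqrt{\Lambda T/t}.$$

*Proof.* We may assume $T\le t$. Fix $\nu$. Let $\varphi(x,\cdot)$ be a jointly measurable density of $Q(x,\cdot)$ with respect to $\nu$, set equal to $+\infty$ on a $\nu$-null set carrying the singular part. The set $S=\{\varphi>\Lambda\}$ is admissible.

Put $\bar\varphi=\varphi1_{S^c}$ and $\bar Q(x,dy)=\bar\varphi(x,y)\nu(dy)$. By stationarity, replacing $Q$ with $\bar Q$ changes the left side by at most $2(\mu\otimes Q)(S)$. Replacing $\mu_t\bar Q$ with $t^{-1}\int_T^{t+T}\bar Q(X_s,\cdot)\,ds$ costs at most $2T/t\le2\sqrt{\Lambda T/t}$.

The remaining signed measure has $\nu$-density $t^{-1}\int_0^t\xi_s(y)\,ds$, where
$$\xi_s(y)=\bar\varphi(X_{s+T},y)-\mathbb E\big[\bar\varphi(X_{s+T},y)\mid X_u,\ u\le s\big].$$
We have $\mathbb E\,\xi_s(y)\xi_{s'}(y)=0$ when $|s-s'|\ge T$, and $\int\mathbb E\xi_s^2\,d\nu\le\iint\bar\varphi^2\,d\mu\,d\nu\le\Lambda$. So this density has norm at most $\sqrt{2\Lambda T/t}$ in $L^2(\mathbb P\otimes\nu)$, and hence in $L^1(\mathbb P\otimes\nu)$. ∎

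We need a sharp qualitative bound on $\tau$ and a cruder quantitative one.

**Lemma 6.** (a) *For each $\eta>0$, $\tau\big(K_\varepsilon,e^{I(\varepsilon)+\eta n(\varepsilon)}\big)\to0$ as $\varepsilon\downarrow0$.*

(b) *For $0<h\le1$, $\theta\ge1$, $r\ge1$ and $Q\in\{K_h,P_h\}$,*
$$\tau(Q,\Lambda)\le C_r(\theta^{-r}+h^r)+C\big(e^{I(h/\theta)}/\Lambda\big)^{1/4}.$$

*Proof.* (a) Under $\gamma\otimes K_\varepsilon$, let $\xi_i$ and $\zeta_i$ be $x_i+y_i$ and $x_i-y_i$ normalized to variance 1. These are independent standard Gaussians, and (10) becomes
$$\log k_\varepsilon=I+\tfrac12\sum_i\rho_i(\xi_i^2-\zeta_i^2).$$
This has mean $I$ and variance $n$. Let $S$ be admissible for $\nu=\gamma$. Splitting according to whether $\log k_\varepsilon>I+\eta n/2$ gives
$$(\gamma\otimes K_\varepsilon)(S)\le\frac4{\eta^2n}+e^{-\eta n/2}.$$
For every $L$ we have $(\mu\otimes K_\varepsilon)(S)\le L\,(\gamma\otimes K_\varepsilon)(S)+\mu(f>L)$. Let $\varepsilon\downarrow0$ and then $L\to\infty$.

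(b) First let $Q$ be any Mehler kernel with correlations $\alpha_i\le\rho_i(h)$. Put $\delta=h/\theta$ and $s_i=\alpha_i^2/(1-\alpha_i^2)$. Since $\rho_i(h)^2/(1-\rho_i(h)^2)=\rho_i(h)/(h\lambda_i)$,
$$\theta s_i\le\frac{\rho_i(h)}{\delta\lambda_i}\le\frac{\rho_i(\delta)}{\delta\lambda_i}=\frac{\rho_i(\delta)^2}{1-\rho_i(\delta)^2}. \tag{11}$$
Let $\nu=\bigotimes_iN\big(0,(1+\theta s_i)(1-\alpha_i^2)/\lambda_i\big)$. For $w\ge1$, a Gaussian integral gives
$$\int\Big(\frac{dN(z,1)}{dN(0,w)}\Big)^2dN(0,w)=\frac{w}{\sqrt{2w-1}}\,e^{z^2/(2w-1)}\le\sqrt w\,e^{z^2/w}.$$
Apply this in each coordinate with $w=1+\theta s_i$ and $z^2=s_i\lambda_ix_i^2$. By (11),
$$\int\Big(\frac{dQ(x,\cdot)}{d\nu}\Big)^2d\nu\le e^{I(\delta)+F(x)/\theta},\qquad F(x)=\sum_i\rho_i(\delta)^2\lambda_ix_i^2.$$

By Lemma 4(a), $\|F\|_{L^r(\mu)}\le C_r(n(\delta)+1)$. Since $n(\delta)\ge n(1)>0$, it follows that $\mu(F>\theta n(\delta))\le C_r\theta^{-r}$. Also $I(\delta)+n(\delta)\le I(e^{-2}\delta)$ by (8). For admissible $S$, Cauchy–Schwarz therefore gives
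$$(\mu\otimes Q)(S)\le C_r\theta^{-r}+\big(e^{I(h/(e^2\theta))}/\Lambda\big)^{1/2}.$$

This bound applies to $K_h$ and to $P_h^0$. Lemma 4(c) with $L=1$ transfers it to $P_h$, at the price of a square root, a constant factor and the term $C_rh^r$. Finally, rename $e^2\theta$ as $\theta$. The claim is trivial if $\theta<e^2$ or $\Lambda\le e^{I(h/\theta)}$, because $\tau\le1$. ∎

From here to the end of Section 5, write $\varepsilon=\varepsilon_t$, so that $e^{I(\varepsilon)}=t/\varepsilon$. Set
$$\Delta_t(R)=\mathbb E\|(\mu_t-\mu)K_{R\varepsilon}\|.$$

**Proposition 7.** (a) *For each $M\ge1$ and all sufficiently large $t$, we have $\Delta_t(R)\le C_MR^{-M}$ for all $1\le R\le\varepsilon^{-1/2}$.*

(b) *For each fixed $R>1$, we have $\Delta_t(R)\to0$ as $t\to\infty$.*

*Proof.* (a) Let $n_*=n(\sqrt\varepsilon)$, which tends to infinity. For $1\le R\le\varepsilon^{-1/2}$ take
$$h=R\varepsilon\le1/R,\qquad\theta=\sqrt R,\qquad\Lambda=(t/\varepsilon)R^{-n_*/8}.$$
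By (8), $1\le e^{I(h/\theta)}\le(t/\varepsilon)R^{-n_*/4}\le\Lambda$. For $Q\in\{K_h,P_h\}$, Lemmas 5 and 6(b) bound $\mathbb E\|\mu_tQ-\mu_tP_TQ\|$ by
$$C_rR^{-r/2}+CR^{-n_*/32}+4(T/\varepsilon)^{1/2}R^{-n_*/16}.$$
Thus for each $M'$ and all large $t$, uniformly in $R\in[1,\varepsilon^{-1/2}]$ and $T\ge\varepsilon$,
$$\mathbb E\|\mu_tQ-\mu_tP_TQ\|\le C_{M'}R^{-M'}(T/\varepsilon)^{1/2},\qquad Q\in\{K_{R\varepsilon},P_{R\varepsilon}\}. \tag{12}$$

Let $J$ be maximal with $2^JR\le\varepsilon^{-1/2}$. Put $h_j=2^jh$ and $T=\varepsilon^{-M/a}$. Then
$$\mu_tP_h-\mu=\sum_{j<J}(\mu_tP_{h_j}-\mu_tP_{h_j}P_{h_j})+(\mu_tP_{h_J}-\mu_tP_TP_{h_J})+(\mu_tP_T-\mu)P_{h_J}.$$
We bound the expected norms of the three parts.

- By (12), the $j$-th term of the sum contributes at most $C_{M'}(2^jR)^{1/2-M'}$.
- By (12), the middle term contributes at most $C_{M'}(2\sqrt\varepsilon)^{M'}\varepsilon^{-(1+M/a)/2}$.
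- The last term contributes at most $\beta(T)\le C\varepsilon^M$.

Choosing $M'$ large in terms of $M$ and $a$ gives
$$\mathbb E\|\mu_tP_{R\varepsilon}-\mu\|\le C_MR^{-M}. \tag{13}$$
For every $T>0$,
$$\Delta_t(R)\le\mathbb E\|\mu_tK_{R\varepsilon}-\mu_tP_TK_{R\varepsilon}\|+\mathbb E\|\mu_tP_T-\mu\|. \tag{14}$$
Taking $T=R\varepsilon$ and using (12) and (13) proves (a).

(b) Put $\eta=\frac14\log R$ and $\Lambda=e^{I(R\varepsilon)+\eta n(R\varepsilon)}$. By (8), $\Lambda\le(t/\varepsilon)e^{-\eta n(R\varepsilon)}$. Apply (14) with $T=L\varepsilon$ for a fixed $L\ge1$. Lemmas 5 and 6(a), together with (13), give
$$\Delta_t(R)\le o(1)+4\big(Le^{-\eta n(R\varepsilon)}\big)^{1/2}+C/L.$$
Let $t\to\infty$ and then $L\to\infty$. ∎

## 4. The upper bound

**Proposition 8.** *For every $q\ge1$, $\displaystyle\limsup_{t\to\infty}\frac{(\mathbb EW_q(\mu_t,\mu)^q)^{1/q}}{\sqrt{D(\varepsilon_t)}}\le1$.*

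*Proof.* Fix $R\in(1,2)$ and put $K=K_{R\varepsilon}$. We use
$$W_q(\mu_t,\mu)\le W_q(\mu_t,\mu_tK)+W_q(\mu K,\mu)+W_q(\mu_tK,\mu K).$$

*First term.* Use the coupling $\mu_t\otimes K$. Stationarity, Lemma 4(d) and (6) give
$$\big(\mathbb EW_q(\mu_t,\mu_tK)^q\big)^{1/q}\le(\sqrt R+o(1))\sqrt{D(\varepsilon)}.$$
It remains to show that the other two terms are $o(\sqrt{D(\varepsilon)})$ in $L^q$, since we can then let $R\downarrow1$.

*Second term.* The measure $\pi=\gamma\otimes K$ is symmetric, and $f(x)\pi(dx,dy)$ couples $\mu$ with $\mu K$. Its part $(f(x)\wedge f(y))\pi(dx,dy)$ has equal marginals, so it can be replaced by a measure on the diagonal. Hence
$$W_q(\mu,\mu K)^q\le\int(f(x)-f(y))^+|x-y|^q\,d\pi\le\Big(\int|f(x)-f(y)|\,d\pi\Big)^{1/2}\Big(\int|x-y|^{2q}\,d(\mu\otimes K)\Big)^{1/2}.$$
The last factor is $O(D(\varepsilon)^{q/2})$ by Lemma 4(d). The first factor tends to 0. For bounded Lipschitz $f$ this follows from $\int|x-y|^2d\pi=D(R\varepsilon)\to0$, and it extends to all $f\in L^1(\gamma)$ by density.

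*Third term.* Define $W_q$ by the usual formula for finite measures of equal mass. For a signed measure $\sigma$ of mass zero, put $[\sigma]=W_q(\sigma^+,\sigma^-)$. Leaving common mass in place shows that $W_q(\nu,\nu')\le[\nu-\nu']$.

For a Markov kernel $Q$, put $c_Q(x)=\int|x-y|^qQ(x,dy)$. The triangle inequality along $\sigma^+,\sigma^+Q,\sigma^-Q,\sigma^-$ gives
$$[\sigma]\le[\sigma Q]+2\big(|\sigma|(c_Q)\big)^{1/q}. \tag{15}$$

Let $J$ be maximal with $2^JR\le\varepsilon^{-1/2}$. Put $h_j=2^jR\varepsilon$ and $\sigma_j=(\mu_t-\mu)K_{h_j}$. For $j<J$ let $Q_j$ be the Mehler kernel with correlations $\rho_i(h_{j+1})/\rho_i(h_j)$. Then $K_{h_j}Q_j=K_{h_{j+1}}$, so $\sigma_jQ_j=\sigma_{j+1}$. Let $Q_J(x,\cdot)=\delta_0$, so that $\sigma_JQ_J=0$. Iterating (15),
$$W_q(\mu_tK,\mu K)\le2\sum_{j=0}^J\big(|\sigma_j|(c_{Q_j})\big)^{1/q}.$$
Since $|\sigma_j|\le(\mu_t+\mu)K_{h_j}$, Cauchy–Schwarz gives
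$$\mathbb E\,|\sigma_j|(c_{Q_j})\le\Delta_t(2^jR)^{1/2}\big(2\mu K_{h_j}(c_{Q_j}^2)\big)^{1/2}.$$

For $j<J$, sample $x\sim\mu$, then $y\sim K_{h_j}(x,\cdot)$, then $y'\sim Q_j(y,\cdot)$. Lemma 4(d) applies to both $|x-y|$ and $|x-y'|$. Together with (6) it gives
$$\mu K_{h_j}(c_{Q_j}^2)\le\mathbb E|y-y'|^{2q}\le C(2^jD(\varepsilon))^q.$$
For $j=J$, the left side is bounded by a constant, by Lemma 4(a) and (d). Therefore
$$\big(\mathbb EW_q(\mu_tK,\mu K)^q\big)^{1/q}\le C\sqrt{D(\varepsilon)}\sum_{j<J}2^{j/2}\Delta_t(2^jR)^{1/(2q)}+C\Delta_t(2^JR)^{1/(2q)}.$$

Apply Proposition 7(a) with $M=4q$. The last term is $O(\varepsilon)$, and the $j$-th summand is at most $C2^{-3j/2}$. Each summand tends to 0 by Proposition 7(b). So the sum tends to 0 by dominated convergence. ∎

## 5. The lower bound

We use Vitale's inequality [15]: every bounded separable centered Gaussian process $(G_s)$ satisfies
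$$\mathbb E\exp\sup_s\big(G_s-\tfrac12\mathbb EG_s^2\big)\le\exp\mathbb E\sup_sG_s. \tag{16}$$

**Proposition 9.** $\displaystyle\liminf_{t\to\infty}\frac{\mathbb EW_1(\mu_t,\mu)}{\sqrt{D(\varepsilon_t)}}\ge1$.

*Proof.* All spectral functions are evaluated at $\varepsilon=\varepsilon_t$.

*Step 1: a bound for short pieces of path.* If $y\sim K_\varepsilon(x,\cdot)$, the vector $G=((y_i-\rho_ix_i)/\varepsilon)_i$ has independent centered Gaussian coordinates of variances $\rho_i/\varepsilon$. Its law does not depend on $x$, and $\mathbb E|G|^2\le m/\varepsilon$. By (10), for $z\in H$,
$$\log\frac{k_\varepsilon(x+z,y)}{k_\varepsilon(x,y)}=\langle z,G\rangle-\tfrac12\mathbb E\langle z,G\rangle^2.$$

Cover $[0,t]$ by the $\lceil t/\varepsilon\rceil\le2e^I$ intervals $T_j=[j\varepsilon,(j+1)\varepsilon]$. For a fixed path, apply (16) with $x=X_{j\varepsilon}$:
$$\int\sup_{s\in T_j}k_\varepsilon(X_s,y)\,\gamma(dy)\le e^{w_j},\qquad w_j:=\mathbb E_G\sup_{s\in T_j}\langle X_s-X_{j\varepsilon},G\rangle\ge0. \tag{17}$$
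By Fubini's theorem, stationarity and Lemma 4(b), $\mathbb Ew_j\le C\sqrt\varepsilon\,\mathbb E|G|\le C\sqrt m$.

*Step 2: three exceptional sets.* Let $\mathcal K$ be the union of the compact sets $\{X_s:s\in T_j\}$ over those $j$ with $w_j\le m^{3/4}$. Markov's inequality gives $\mathbb E\mu_t(\mathcal K^c)\le Cm^{-1/4}$.

Next let
$$U=\Big\{y:\ \sup_{x\in\mathcal K}\log k_\varepsilon(x,y)>I+2m^{3/4}\Big\}.$$
By (17) and Markov's inequality, $\gamma(U)\le2e^{-m^{3/4}}$ for every path. Since $\mu\ll\gamma$, it follows that $\mu(U)\to0$ uniformly over paths.

Finally fix $\eta\in(0,1)$ and let $\Sigma=\{\psi<(1-\eta)D/2\}$. Under $\gamma$, the function $\psi$ has mean $D/2$ and, by (5), variance at most $\varepsilon D/2=D^2/(2m)$. So $\gamma(\Sigma)\to0$, and hence $\mathbb E\mu_t(\Sigma)=\mu(\Sigma)\to0$.

*Step 3: separation.* If $x\in\mathcal K\setminus\Sigma$ and $y\notin U\cup\Sigma$, then (10) gives
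$$|x-y|^2=\psi(x)+\psi(y)-2\varepsilon\big(\log k_\varepsilon(x,y)-I\big)\ge(1-\eta-4m^{-1/4})D.$$
Every coupling of $\mu_t$ and $\mu$ gives such pairs mass at least $1-\mu_t(\mathcal K^c\cup\Sigma)-\mu(U\cup\Sigma)$. The expectation of this quantity tends to 1. Let $t\to\infty$ and then $\eta\downarrow0$. ∎

The same lower bound holds for the truncated cost $|x-y|\wedge1$ used in [17], because $D\to0$.

## 6. Proofs of Theorems 1 and 3

### Convergence in $L^r$

Let $Y_t=W_q(\mu_t,\mu)/\sqrt{D(\varepsilon_t)}$. Since $W_1\le W_q\le W_{q\vee r}$, Propositions 8 and 9 give $\liminf\mathbb EY_t\ge1$ and $\limsup\mathbb EY_t^r\le1$ for all $r\ge1$. Thus $\mathbb E(Y_t-1)^2\to0$. Boundedness of all higher moments then gives $Y_t^2\to1$ in every $L^r$.

### Almost sure convergence when $a>2$

Let $\mathcal T_L(\nu)$ be the optimal transport cost from $\nu$ to $\mu$ for the cost $|x-y|^q\wedge L$. Then
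$$|\mathcal T_L(\nu)-\mathcal T_L(\nu')|\le L\|\nu-\nu'\|,\qquad 0\le W_q(\nu,\mu)^q-\mathcal T_L(\nu)\le \frac CL(\nu+\mu)(|x|^{2q}). \tag{18}$$
The first bound follows from Kantorovich duality, and the second from $(u-L)^+\le u^2/L$.

Let $t$ be an integer, $T\ge1$ and $F=\mathcal T_L(\mu_t)$. Put $\mathcal G_k=\sigma(X_s,s\le k)$ for $0\le k\le t$, with $\mathcal G_{-1}$ trivial. Obtain $F_k$ from $F$ by replacing $X_s$ with 0 for $s\in(k-1,k+T)$. By (18), $|F-F_k|\le4LT/t$.

By the Markov property,
$$\mathbb E[F_k\mid\mathcal G_k]=\int\Phi(y)\,P_T(X_k,dy)$$
for a $\mathcal G_{k-1}$-measurable random function $\Phi$ with values in $[0,L]$. So $\mathbb E[F\mid\mathcal G_k]$ lies within $4LT/t+L\|P_T(X_k,\cdot)-\mu\|$ of the $\mathcal G_{k-1}$-measurable variable $\mu(\Phi)$. Each martingale increment of $F$ therefore has second moment at most $CL^2(T^2/t^2+\beta(T))$. Summing over $k$ and choosing $T=t^{2/(a+2)}$ gives
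$$\operatorname{Var}\mathcal T_L(\mu_t)\le CL^2t^{-c_0},\qquad c_0=\frac{a-2}{a+2}>0. \tag{19}$$

Take an integer $l\ge4/c_0$, and set $t_j=j^l$ and $L_j=\sqrt j$. By Chebyshev's inequality and Borel–Cantelli, almost surely
$$\mathcal T_{L_j}(\mu_{t_j})-\mathbb E\mathcal T_{L_j}(\mu_{t_j})=O(j^{-1/2}).$$
For $t\in[t_j,t_{j+1}]$ we have $\|\mu_t-\mu_{t_j}\|\le C/j$. By Birkhoff's theorem, $\mu_t(|x|^{2q})$ is almost surely bounded as $t\to\infty$. Hence (18) gives
$$W_q(\mu_t,\mu)^q-\mathbb EW_q(\mu_t,\mu)^q=O(t^{-1/(2l)})\quad\text{almost surely}.$$
By (9) this error is $o(D(\varepsilon_t)^{q/2})$, which proves almost sure convergence.

### Arbitrary starting points

Let $b$ be Lipschitz. Wang's Harnack inequality [16] states that, for $g\ge0$,
$$(P_1g(x))^2\le e^{C|x-y|^2}P_1(g^2)(y). \tag{20}$$
We recall the proof. If $X$ starts at $x$, then $X_s+(1-s)e^{-sA}(y-x)$ starts at $y$ and equals $X_1$ at time 1. It solves (1) with $B$ shifted by an adapted drift bounded by $C|x-y|$. Girsanov's theorem and Cauchy–Schwarz give (20).

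Multiply (20) by $e^{-C|x-y|^2}$ and integrate against $\mu(dy)$. This shows that $P_1(x,\cdot)$ has a density in $L^2(\mu)$. Under $\mathbb P^x$, the law of $(X_{1+s})_{s\ge0}$ thus has a square-integrable density with respect to the stationary law. The conclusions already proved therefore hold under $\mathbb P^x$ for $\mu_t'=t^{-1}\int_1^{t+1}\delta_{X_s}ds$.

Since $\mu_{t+1}=(\mu_1+t\mu_t')/(t+1)$,
$$W_q(\mu_{t+1},\mu_t')\le t^{-1/q}\big(W_q(\mu_1,\mu)+W_q(\mu_t',\mu)\big).$$
By Gronwall's lemma, $W_q(\mu_1,\mu)$ has all moments under $\mathbb P^x$. Now (9) completes the proof of Theorem 1. ∎

### Independent samples

Put $\varepsilon=\hat\varepsilon_N$. Then $e^{I(\varepsilon)}=N$ takes the place of $t/\varepsilon$, and $\varepsilon=N^{-o(1)}$. The truncation in Lemma 5, followed by the variance formula for independent sums, gives
$$\mathbb E\|(\hat\mu_N-\mu)Q\|\le2\tau(Q,\Lambda)+\sqrt{\Lambda/N}.$$
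Take $Q=K_{R\varepsilon}$ and the two choices of $\Lambda$ in the proof of Proposition 7. Lemma 6 then yields both parts of that proposition directly, and Section 4 applies unchanged.

In Section 5, take $\mathcal K$ to be the set of sample points. Then $\int\sup_{x\in\mathcal K}k_\varepsilon(x,y)\,\gamma(dy)\le N=e^I$, which replaces (17). The Efron–Stein inequality gives (19) with $c_0=1$.

These steps use only Lemma 4(a) and $\mu\ll\gamma$, both of which are trivial when $\mu=\gamma$. Theorem 3 follows. ∎

## 7. Examples and explicit rates

### 7.1 Equations satisfying (A) for every $a$

**The setting of [17].** There $b=\nabla V$ is Lipschitz and $P_t$ is symmetric in $L^2(\mu)$. The main theorem assumes that the heat kernel satisfies $\iint p_t^2\,d\mu\,d\mu<\infty$ for all $t>0$. It is shown in [17] that this follows from its conditions $(H_1)$ and $(H_2)$, and that it implies a spectral gap $\lambda_0>0$. Hence for $t\ge1$,
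$$\beta(t)\le e^{-\lambda_0(t-1)}\Big(\iint p_1^2\,d\mu\,d\mu\Big)^{1/2}.$$
A Poincaré inequality implies exponential integrability of Lipschitz functions, so $|b|$ has all moments. Thus Theorem 1 applies in full, from every starting point. The additional condition $(H_3)$ of [17] is not needed.

**Non-gradient drifts.** Let $b$ be Lipschitz with $|b(x)|\le c+c'|x|$, where $c'<\lambda_1$. Solutions have continuous paths by [10]. The mild formula and Gronwall's lemma give
$$(\mathbb E^x|X_t|^r)^{1/r}\le e^{-(\lambda_1-c')t}|x|+C_r.$$
By (20), $\|P_1(x,\cdot)-P_1(y,\cdot)\|$ is bounded away from 2 on bounded sets. Harris' theorem [7] then gives an invariant law $\mu$ with $\|P_t(x,\cdot)-\mu\|\le C(1+|x|)e^{-c''t}$ for some $c''>0$. The moment bound shows that $\mu$ has all moments.

**The Allen–Cahn equation.** Let $A$ be minus the Dirichlet Laplacian on $L^2(0,1)$. Let $b(u)=cu-u^3$ for $u\in L^6$, and $b=0$ elsewhere. The invariant law has a bounded density with respect to the Brownian bridge law $\gamma$, so $|b|$ has all moments. The process is uniformly exponentially ergodic in total variation [6]. Hence (4) holds almost surely and in every $L^r$ for the stationary solution. See [5] for well-posedness.

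### 7.2 Proof of Corollary 2

Let $\rho(z)\in(0,1)$ solve $\rho^{-1}-\rho=z$, and put $g(z)=-\frac12\log(1-\rho(z)^2)$. Then $I(\varepsilon)=\sum_ig(\varepsilon\lambda_i)$. The function $g$ is decreasing, and
$$g(z)=\tfrac12\log^+(1/z)+O(z\wedge z^{-2}). \tag{21}$$

(a) Comparison with an integral gives $I(\varepsilon)\sim J_p(\kappa\varepsilon)^{-1/p}$, where
$$J_p=\int_0^\infty g(u^p)\,du=\int_0^1\Big(\frac{1-\rho^2}\rho\Big)^{1/p}\frac{\rho\,d\rho}{1-\rho^2}=\tfrac12\,\mathrm{Beta}\big(1-\tfrac1{2p},\tfrac1p\big).$$
By (7),
$$D(\varepsilon)=2\int_0^\varepsilon I(u)\,du-2\varepsilon I(\varepsilon)\sim\frac2{p-1}\,\varepsilon I(\varepsilon).$$
By (9), $I(\varepsilon_t)\sim\log t$, so $\varepsilon_t\sim\kappa^{-1}(J_p/\log t)^p$. This proves (a). The case $p=2$, $\kappa=\pi^2$ is (4).

(b) Put $\ell=\log(1/\varepsilon)$. By (21),
$$I=\tfrac12\sum_{i\ge1}(\ell-ci)^++O(1)=\frac{\ell^2}{4c}-\frac\ell4+O(1).$$
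Similarly $m=\ell/c+O(1)$. Equation (3) becomes $\ell^2-5c\ell=4c\log t+O(1)$, so $\ell=2\sqrt{c\log t}+5c/2+o(1)$. Substituting into $D=me^{-\ell}$ proves (b).

(c) There are $O(\ell^{1/p})$ indices with $\lambda_i\le\varepsilon^{-2}$. For the other indices $\rho_i\le\lambda_i^{-1/2}$, which is summable. Hence $1\le m=O(\ell^{1/p})$ for small $\varepsilon$, and $\log D\sim-\ell$. By (21),
$$I=\tfrac12\sum_i(\ell-\log\lambda_i)^++O(m)\sim\frac p{2(p+1)}\,\ell^{1+1/p}.$$
The claim follows from $I(\varepsilon_t)\sim\log t$. ∎

## References

[1] Y. Bai, X. Wu, A. Özgür, *Information constrained optimal transport: from Talagrand, to Marton, to Cover*, arXiv:2008.10249.

[2] E. Boissard, T. Le Gouic, *On the mean speed of convergence of empirical and occupation measures in Wasserstein distance*, Ann. Inst. H. Poincaré Probab. Statist. 50 (2014).

[3] J. Chen et al., *Constrained Gaussian Wasserstein optimal transport with commutative covariance matrices*, arXiv:2503.03744.

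[4] S. Coste, *The Wasserstein cost of the Girsanov theorem*, arXiv:2611.16043.

[5] G. Da Prato, J. Zabczyk, *Ergodicity for Infinite Dimensional Systems*, Cambridge University Press, 1996.

[6] B. Goldys, B. Maslowski, *Uniform exponential ergodicity of stochastic dissipative systems*, Czechoslovak Math. J. 51 (2001).

[7] M. Hairer, J. C. Mattingly, M. Scheutzow, *Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations*, Probab. Theory Related Fields 149 (2011).

[8] T. S. Han, S. Verdú, *Approximation theory of output statistics*, IEEE Trans. Inform. Theory 39 (1993).

[9] X. He, F. Yuan, *Sharp functional quantization and empirical Wasserstein rates for Itô processes*, arXiv:2608.07879.

[10] I. Iscoe, M. B. Marcus, D. McDonald, M. Talagrand, J. Zinn, *Continuity of $\ell^2$-valued Ornstein–Uhlenbeck processes*, Ann. Probab. 18 (1990).

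[11] H. Janati, B. Muzellec, G. Peyré, M. Cuturi, *Entropic optimal transport between unbalanced Gaussian measures has a closed form*, NeurIPS 2020.

[12] J. Lei, *Convergence and concentration of empirical measures under Wasserstein distance in unbounded functional spaces*, Bernoulli 26 (2020), 767–798.

[13] H. Luschgy, G. Pagès, *Sharp asymptotics of the functional quantization problem for Gaussian processes*, Ann. Probab. 32 (2004).

[14] N. Saldi, T. Linder, S. Yüksel, *Output constrained lossy source coding with limited common randomness*, IEEE Trans. Inform. Theory 61 (2015).

[15] R. A. Vitale, *The Wills functional and Gaussian processes*, Ann. Probab. 24 (1996), 2172–2178.

[16] F.-Y. Wang, *Harnack Inequalities for Stochastic Partial Differential Equations*, Springer, 2013.

[17] F.-Y. Wang, *Convergence in Wasserstein distance for empirical measures of semilinear SPDEs*, arXiv:2102.00361.

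[18] F.-Y. Wang, *Wasserstein convergence rate for empirical measures of Markov processes*, arXiv:2309.04674.

[19] F.-Y. Wang, *Dimension-free convergence rate in sliced Wasserstein distance for empirical measures of Markov processes*, arXiv:2607.20150.
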